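\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem*{Ex}{Example}
\newtheorem*{Rem}{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\GL}{\mathsf{GL}}

\begin{document}

\title[Syzygies of matrix invariants]{Degree bounds for the syzygies of matrix invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the degrees of the relations and higher syzygies of the ring of invariants of tuples of $n\times n$ matrices in characteristic zero, uniformly in the number of matrices. Let $N\leq n^2$ be the Nagata--Higman index. We prove that the relations among minimal generators are generated in degree at most $(n+1)(N-1)$, and that the largest degree of a minimal $i$th syzygy lies between $iN$ and $(2i+n^2/4)N$. For fixed $n$ this degree is $iN+O(\sqrt{i})$. As an application we obtain explicit finite presentations of character schemes.
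\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $R$ be the ring of polynomial functions of $m$ matrices of size $n\times n$ which are invariant under simultaneous conjugation. In characteristic zero Procesi \cite{procesi} and Razmyslov \cite{razmyslov} showed that $R$ is generated by the traces of words, and that all relations follow from the Cayley--Hamilton theorem. This presentation has infinitely many generators and relations. For the generators the passage to a finite set is understood. The degree needed for arbitrary $m$ is the Nagata--Higman index $N=N(n)$ \cite{formanek}, and $n(n+1)/2\leq N\leq n^2$ by Kuzmin \cite{kuzmin} and Razmyslov. Goel \cite{goel} recently lowered the upper bound to $n^2-2$ for $n\geq3$.

Much less is known about the relations among a minimal set of generators; see the survey \cite{drensky2007}. They have been found for $n=2$ \cite{drensky2003}, for two and three $3\times3$ matrices \cite{nakamoto}, \cite{ads}, \cite{hoge}, and for two $4\times4$ matrices \cite{egt}. Write $t_i(n,m)$ for the largest degree of a minimal $i$th syzygy of $R$, so that $i=1$ corresponds to relations, and put $t_i(n)=\sup_m t_i(n,m)$. The best general estimate that we know is Derksen's \cite{derksen}, which gives $t_i(n,m)\leq(\dim R+i)N-\dim R$. For relations this has order $mn^4$. Polarization, used as in \cite{snowden}, removes the dependence on $m$ and leaves a bound of order $n^6$. For finite groups, by contrast, there are bounds of order $i$ times the order of the group \cite{derksen}, \cite{chardin}. Their proofs use the finite dimensionality of the coinvariant algebra, which fails for $\GL_n$.

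In this paper we bound all the numbers $t_i(n)$ in terms of $N$. The main result is Theorem \ref{thm:main}. By Corollary \ref{cor:main} and the elementary Proposition \ref{prop:lower} we have
\[
t_1(n)\leq(n+1)(N-1),\qquad iN\leq t_i(n)\leq\Big(2i+\frac{n^2}{4}\Big)N .
\]
The first bound is cubic in $n$ for any number of matrices, and it is attained for $n=2$. The second determines $t_i(n)$ up to a factor $9/4$ whenever $i\geq n^2$. In Theorem \ref{thm:slope} we show that $t_i(n)/i$ converges to $N$. The estimates do not match for small $i$. In particular, the order of $t_1(n)$ lies between $n^2$ and $n^3$, and we do not determine it.

The Cayley--Hamilton trace identity has $n+1$ arguments, and the Nagata--Higman theorem allows each argument to be shortened to length less than $N$. A reduction of this kind was used by Domokos \cite{domokos} to bound the relations of multisymmetric polynomials. The difficulty is to carry out the shortening coherently along a resolution. We do so by adjoining to the free algebra a null-homotopy for each word of length $N$, and passing to the representation algebra of the resulting differential graded algebra, in the sense of \cite{bkr}. Proposition \ref{prop:split} shows that no syzygies are lost in this way, while Proposition \ref{prop:homology} shows that the homotopies contribute degree at most $2N$ per homological degree. The trace identities are then resolved in Proposition \ref{prop:resolution} by means of Lascoux's resolution of a determinantal ideal \cite{lascoux}. The proof of Theorem \ref{thm:slope} is separate. It applies Bott's theorem on a Grassmannian, as is done for twisted commutative algebras in \cite{samsnowden}.

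In Section \ref{sec:applications} we make the bound on relations explicit. Theorem \ref{thm:presentation} states that the Procesi--Razmyslov presentation remains a presentation when it is truncated in degree $(n+1)(N-1)$. Corollary \ref{cor:character} extends this to character schemes of finitely presented algebras and groups.

\subsection*{Notation}

We fix a field $k$ of characteristic zero and an integer $n\geq2$. From now on the internal grading, given by length of words, is called \emph{weight}, and \emph{degree} means homological degree. We write $\wt M$ for the largest weight in which $M$ is non-zero, with $\wt 0=-\infty$. Differential graded (dg) objects lie in non-negative degrees. Their differentials lower degree by one and preserve weight. Symmetric algebras, Schur functors $\mathbf{S}_\lambda$ and commutators are formed with the Koszul sign rule. The subscript $+$ denotes the part of positive weight, and $\mathfrak{S}_j$ is the symmetric group.

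\section{Background material}

\subsection{Matrix invariants}

Let $W$ be a vector space with basis $x_1,\dots,x_m$ and let $A$ be its tensor algebra. The space $A_\natural=A_+/[A_+,A_+]$ has as a basis the non-empty words up to rotation. We write $[w]$ for the class of $w$. Let $S$ be the polynomial ring in the entries of $m$ generic $n\times n$ matrices, and put
\[
R=S^{\GL_n},\qquad T=M_n(S)^{\GL_n}.
\]
Evaluation on the generic matrices gives a homomorphism $A\to T$ and a linear map $\tr:A_\natural\to R_+$. For non-empty words $w_1,\dots,w_{n+1}$ set
\begin{equation}
\label{eq:frobenius}
\Phi(w_1,\dots,w_{n+1})=\sum_{\sigma\in\mathfrak{S}_{n+1}}\sgn(\sigma)\prod_{(j_1\cdots j_c)}[w_{j_1}\cdots w_{j_c}]\in\Sym(A_\natural),
\end{equation}
where the product runs over the cycles of $\sigma$.

The Nagata--Higman index $N=N(n)$ is the least integer such that all products of $N$ elements vanish in every non-unital associative $k$-algebra satisfying the identity $x^n=0$. Kuzmin's bound gives $N\geq3$.

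\begin{Prop}[\cite{procesi}, \cite{razmyslov}, \cite{formanek}]
\label{prop:classical}
The following statements hold.
\begin{enumerate}
\item The map $\Sym(A_\natural)\to R$ is surjective, and its kernel is generated by the elements \eqref{eq:frobenius}. The $R$-module $T$ is spanned by the words, including the empty one.
\item Every word of length $N$ lies in $R_+T$. Hence $T$ is spanned over $R$ by the words of length less than $N$, and $R$ is generated by the traces of words of length at most $N$.
\item If $m\geq N$, then $\tr(x_1\cdots x_N)\notin R_+^2$.
\end{enumerate}
\end{Prop}

The reason for (2) is that $T_+/R_+T$ satisfies $x^n=0$, by the Cayley--Hamilton theorem. We denote by $E\subset A_\natural$ the part of weight at most $N$.

\subsection{Koszul homology}

Choose a graded complement $E_0$ to $R_+^2$ in $R_+$ and let $Q=\Sym(E_0)$. Then $Q\to R$ is a minimal surjection from a polynomial ring. We define
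\[
t_i(n,m)=\wt\Tor_i^Q(R,k),\qquad t_i(n)=\sup_m t_i(n,m).
\]

Suppose that a vector space $E'$ maps to the degree zero part of a commutative dg algebra, and that $M$ is a dg module over this algebra. We write $K(E';M)=M\otimes\bigwedge E'$ for the Koszul complex, with $E'$ in degree one. The functor $K(E';-)$ preserves exact sequences of dg modules.

\begin{Lem}
\label{lem:koszul}
Let $E'\to R_+$ be a weight preserving map from a finite dimensional space, whose image generates $R$. Put $E''=\ker(E'\to R_+/R_+^2)$. Then
\[
H_\bullet K(E';R)\simeq\Tor^Q_\bullet(R,k)\otimes\textstyle\bigwedge^\bullet E''.
\]
\end{Lem}

\begin{proof}
The map $R\otimes E'\to R_+$ is surjective, and $R\otimes E_0\to R_+$ is a minimal free cover. The first is therefore isomorphic to the direct sum of the second and the zero map on $R\otimes E''$. Hence $K(E';R)\simeq K(E_0;R)\otimes\bigwedge E''$, with zero differential on the last factor. The complex $K(E_0;R)$ computes $\Tor^Q_\bullet(R,k)$.
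\end{proof}

\subsection{Determinantal ideals}
\label{sec:determinantal}

Polynomial functors of degree $b$ in characteristic zero form a semisimple category, equivalent to that of representations of $\mathfrak{S}_b$. Such functors, and the natural transformations between them, can therefore be evaluated on any object of an idempotent complete $k$-linear symmetric monoidal category. We will evaluate them on graded vector spaces, dg modules and vector bundles.

Fix a finite dimensional space $V$. We regard the Cauchy decomposition
\[
\Sym(F\otimes V^*)=\bigoplus_\lambda\mathbf{S}_\lambda F\otimes\mathbf{S}_\lambda V^*
\]
as a sum of polynomial functors of $F$ with an action of $\GL(V)$. The summands for which $\lambda$ has more than $n$ rows form the ideal $I(F)$ generated by the minors of size $n+1$ of the generic map $F\to V$. By semisimplicity the quotient has a functorial and $\GL(V)$-equivariant minimal free resolution
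\begin{equation}
\label{eq:lascoux}
\cdots\to L_1(F)\otimes\Sym(F\otimes V^*)\to\Sym(F\otimes V^*)\to\Sym(F\otimes V^*)/I(F)\to0,
\end{equation}
with $L_0=k$. Let $L_{p,b}$ be the part of $L_p$ of polynomial degree $b$. It is a direct summand of a finite sum of copies of $F^{\otimes b}\otimes(V^*)^{\otimes b}$. From Lascoux's description of \eqref{eq:lascoux} we need only the following.

\begin{Prop}[\cite{lascoux}, {\cite[\S6.1]{weyman}}]
\label{prop:lascoux}
If $L_{p,b}\neq0$, then $b=p+sn$ for an integer $s\geq0$ with $s^2\leq p$.
\end{Prop}

\section{Homotopies for long words}

\subsection{A dg algebra and its homology}

Let $W_1$ be a copy of $W^{\otimes N}$, placed in degree one and weight $N$. It has a basis $u_w$ indexed by the words $w$ of length $N$. Put $Y=W\oplus W_1$, and let $D$ be the tensor algebra of $Y$ with differential
\[
\partial x_j=0,\qquad \partial u_w=w.
\]
Define
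\[
D_\natural=D_+/[D_+,D_+],\qquad P=\Sym(D_\natural).
\]
The degree zero parts of $D$ and $D_\natural$ are $A$ and $A_\natural$. In particular $E\subset P$.

The homology of $D$ and $D_\natural$ is governed by two simplicial complexes. Let $\Pi_\ell$ be the augmented oriented chain complex whose simplices are the sets of pairwise disjoint intervals of $N$ consecutive elements in $\{1,\dots,\ell\}$. A set of $q$ intervals is placed in degree $q$. For $\ell>N$ define $\Gamma_\ell$ in the same way, using arcs of $N$ consecutive elements in $\mathbb{Z}/\ell$. A word in the generators of $D$ is a word in the $x_j$ together with a set of disjoint intervals, namely those occupied by the $u_w$. This gives isomorphisms of complexes in weight $\ell$,
\begin{equation}
\label{eq:simplicial}
D_\ell\simeq W^{\otimes\ell}\otimes\Pi_\ell,\qquad (D_\natural)_\ell\simeq(W^{\otimes\ell}\otimes\Gamma_\ell)_{\mathbb{Z}/\ell},
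\end{equation}
the second for $\ell>N$. In the second the cyclic group acts by rotation, and the Koszul signs are the signs of its action on oriented simplices.

These are independence complexes of powers of paths and cycles; see \cite{adamaszek}. We prove directly what we need. Identify $\bigoplus_\ell\Pi_\ell$ with the dg algebra $B=k\langle x,u\rangle$, where $\partial u=x^N$. The element $v=xu-ux$ is a cycle of weight $N+1$.

\begin{Lem}
\label{lem:path}
The space $H_q(B)$ is spanned by the classes of the cycles
\begin{equation}
\label{eq:cycles}
x^{a_1}v\,x^{a_2}v\cdots x^{a_q}v\,x^{c},\qquad 0\leq a_j\leq N-2,\quad 0\leq c\leq N-1.
\end{equation}
In particular, $H_q(\Pi_\ell)=0$ if $\ell>(2N-1)q+N-1$.
\end{Lem}

\begin{proof}
Sorting words by their initial power of $x$ gives
\[
B=x^NB\oplus\bigoplus_{a=0}^{N-1}kx^a\oplus\bigoplus_{a=0}^{N-1}x^auB.
\]
Since $x^avz=x^{a+1}uz-x^auxz$, a triangular change of basis yields
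\[
B=(uB\oplus x^NB)\oplus\bigoplus_{a=0}^{N-1}kx^a\oplus\bigoplus_{a=0}^{N-2}x^avB.
\]
This is a decomposition into subcomplexes. The subcomplex $uB\oplus x^NB$ is the cone of the identity of $B$, and so is acyclic. Each $x^avB$ is a shift of $B$. The result follows by induction on $q$.
\end{proof}

\begin{Lem}
\label{lem:cycle}
If $q\geq1$ and $\ell>2Nq$, then $H_q(\Gamma_\ell)=0$.
\end{Lem}

\begin{proof}
The simplices in which no arc contains both $\ell$ and $1$ span the subcomplex $\Pi_\ell\subset\Gamma_\ell$. The quotient is a sum of $N-1$ copies of $\Pi_{\ell-N}$, shifted up by one degree. Since $\ell>(2N-1)q$, Lemma \ref{lem:path} gives $H_{q-1}(\Pi_{\ell-N})=0$. Thus $H_q(\Gamma_\ell)$ is spanned by the cycles \eqref{eq:cycles} of weight $\ell$. For such a cycle $z$ we have
\[
a_1+c\geq\ell-q(N+1)-(q-1)(N-2)=\ell-(2N-1)q+N-2\geq N.
\]
The last $c$ and the first $a_1$ positions are consecutive in $\mathbb{Z}/\ell$. They therefore contain an arc which is disjoint from every arc occurring in $z$. The cone on $z$ with this arc as its vertex is a chain with boundary $z$.
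\end{proof}

\begin{Prop}
\label{prop:homology}
For all $b,q\geq0$ we have
\[
\wt H_qK(E;P\otimes D_+^{\otimes b})\leq2Nq+b(N-1).
\]
\end{Prop}

\begin{proof}
The complex in question is $K(E;P)\otimes D_+^{\otimes b}$. By \eqref{eq:simplicial} and Lemma \ref{lem:path} we have $\wt H_q(D_+)\leq2Nq+N-1$. In view of the K\"unneth formula it suffices to treat the case $b=0$.

Let $Z$ be the cone of the inclusion $E\to D_\natural$. Then $K(E;P)=\Sym(Z)$, whose homology is $\Sym(H_\bullet Z)$ because $k$ has characteristic zero. The space $H_0(D_\natural)$ is the part of $A_\natural$ of weight less than $N$. Hence $E\to H_0(D_\natural)$ is surjective with kernel of weight $N$. By \eqref{eq:simplicial} and Lemma \ref{lem:cycle} we have $\wt H_q(D_\natural)\leq2Nq$ for $q\geq1$. The long exact sequence of the cone now shows that $H_0Z=0$ and that $\wt H_qZ\leq2Nq$ for all $q$. The last bound passes to the symmetric algebra.
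\end{proof}

\subsection{Splitting the Koszul complex}

For $V=k^r$ let
\[
\mathcal{S}_r=\Sym(Y\otimes V\otimes V^*).
\]
We write $y_{\alpha\beta}$ for the generator $y\otimes e_\beta\otimes e_\alpha^*$, where $(e_\alpha)$ is the standard basis of $V$. Sending $y\in Y$ to the matrix $(y_{\alpha\beta})$ defines an algebra homomorphism $D\to M_r(\mathcal{S}_r)^{\GL_r}$. We give $\mathcal{S}_r$ the differential $\partial(y_{\alpha\beta})=(\partial y)_{\alpha\beta}$, so that this is a homomorphism of dg algebras. The commutative dg algebra $\mathcal{S}_r$ is the representation algebra of $D$ \cite{bkr}. Taking traces gives a dg algebra homomorphism $P\to\mathcal{S}_r^{\GL_r}$.

For $r=n$ we obtain the Koszul complex of $S$ on the entries of all words of length $N$. Put $\mathcal{R}=\mathcal{S}_n^{\GL_n}$. Its degree zero part is $R$.

\begin{Prop}
\label{prop:split}
The inclusion $K(E;R)\to K(E;\mathcal{R})$ has a weight preserving left inverse as a map of complexes.
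\end{Prop}

\begin{proof}
The ideal $R_+$ is generated by $\tr(E)$. By Proposition \ref{prop:classical}(2), each word $w$ of length $N$ can therefore be written in $T$ as $w=\sum_j\tau_j\tr(\epsilon_j)$. Here $\tau_j\in T$ and $\epsilon_j\in E$ are homogeneous, and their weights add up to $N$. The matrix $h_w=\sum_j\tau_j\otimes\epsilon_j$ has entries in the degree one part of $K(E;S)$. It is $\GL_n$-invariant and satisfies $\partial h_w=w$.

As a graded commutative algebra over $K(E;S)$, the algebra $K(E;\mathcal{S}_n)$ is freely generated by the entries of the matrices $u_w$. The assignment
\[
(u_w)_{\alpha\beta}\mapsto(h_w)_{\alpha\beta}
\]
thus defines a retraction $K(E;\mathcal{S}_n)\to K(E;S)$. It preserves weights, and it commutes with the differentials and with $\GL_n$. Now take invariants.
\end{proof}

\section{Resolving the trace identities}

In this section we fix $r\geq n$ and write $V=k^r$ and $\mathcal{S}=\mathcal{S}_r$. A statement about dg $P$-modules is said to hold \emph{in weights at most $r$} if it holds after dividing each module by its part of weight greater than $r$.

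\subsection{Invariants in the stable range}

The algebra $D$ acts on the space of column vectors $V\otimes\mathcal{S}$. Define a $\GL(V)$-equivariant dg $\mathcal{S}$-module by
\[
\mathcal{F}=D_+\otimes_D(V\otimes\mathcal{S}).
\]
The action of $D_+$ gives a morphism $\varphi:\mathcal{F}\to V\otimes\mathcal{S}$ of dg modules. Put $F=Y\otimes V$. Since $D_+=Y\otimes D$ is a free graded right $D$-module, on forgetting differentials we have
\begin{equation}
\label{eq:generic}
\mathcal{S}=\Sym(F\otimes V^*),\qquad\mathcal{F}=F\otimes\mathcal{S},
\end{equation}
and $\varphi$ is the generic map from $F$ to $V$. Tensor powers and polynomial functors of $\mathcal{F}$ are taken over $\mathcal{S}$. The formula
\[
\theta(a)=\sum_\alpha(a\otimes e_\alpha)\otimes e_\alpha^*
\]
defines a chain map $\theta:D_+\to(\mathcal{F}\otimes V^*)^{\GL(V)}$. The next lemma is a form of the fundamental theorems of Procesi and Razmyslov. For dg algebras and $b=0$ see also \cite{br}.

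\begin{Lem}
\label{lem:stable}
For each $b\geq0$ the morphism of dg $P$-modules
\[
P\otimes D_+^{\otimes b}\otimes k[\mathfrak{S}_b]\to\big(\mathcal{F}^{\otimes b}\otimes(V^*)^{\otimes b}\big)^{\GL(V)},
\]
given by $\theta^{\otimes b}$ and by permuting the factors $V^*$, is an isomorphism in weights at most $r$.
\end{Lem}

\begin{proof}
We may forget the differentials. Both sides are then also graded by the number $j$ of letters from $Y$, and $j$ is at most the weight. By \eqref{eq:generic}, the part of $\mathcal{F}^{\otimes b}\otimes(V^*)^{\otimes b}$ with $j$ letters is
\[
\big(Y^{\otimes j}\otimes\End(V^{\otimes j})\big)_{\mathfrak{S}_{j-b}},
\]
where $\mathfrak{S}_{j-b}$ permutes the last $j-b$ positions. For $j\leq r$, Schur--Weyl duality identifies its invariants with $(Y^{\otimes j}\otimes k[\mathfrak{S}_j])_{\mathfrak{S}_{j-b}}$, the action on $k[\mathfrak{S}_j]$ being conjugation.

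Cut the cycles of a permutation of $\{1,\dots,j\}$ just before each of $1,\dots,b$. We obtain a set of uncut cycles, $b$ strings beginning with $1,\dots,b$, and an element of $\mathfrak{S}_b$ which records how the strings follow one another. This construction is bijective. After attaching letters to the positions and taking coinvariants, the three pieces of data give the factors $P$, $D_+^{\otimes b}$ and $k[\mathfrak{S}_b]$. The resulting identification is the stated map.
\end{proof}

\subsection{A resolution of $\mathcal{R}$}

\begin{Prop}
\label{prop:resolution}
In weights at most $r$ there is an exact sequence of dg $P$-modules
\[
\cdots\to C_2\to C_1\to C_0\to\mathcal{R}\to0
\]
in which $C_p$ is a direct summand of a finite sum of dg modules $P\otimes D_+^{\otimes b}$ with $p\leq b\leq p+n\lfloor\sqrt{p}\rfloor$.
\end{Prop}

\begin{proof}
The differentials of \eqref{eq:lascoux} are given by natural transformations
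\[
L_{p,b}(-)\to L_{p-1,b'}(-)\otimes\Sym^{b-b'}(-\otimes V^*).
\]
Evaluate them on the dg $\mathcal{S}$-module $\mathcal{F}$, and compose with the dg algebra homomorphism $\Sym(\mathcal{F}\otimes V^*)\to\mathcal{S}$ induced by $\varphi$. This produces a complex
\[
\cdots\to L_2(\mathcal{F})\to L_1(\mathcal{F})\to\mathcal{S}
\]
of equivariant dg $\mathcal{S}$-modules. By \eqref{eq:generic}, if we forget the internal differentials, then this is the resolution \eqref{eq:lascoux} evaluated on the graded vector space $F$. An exact sequence of polynomial functors splits, and so it remains exact on graded vector spaces. Our complex therefore resolves the dg algebra $\mathcal{S}/I(F)$.

Put $C_p=L_p(\mathcal{F})^{\GL(V)}$. Taking invariants is exact, so $C_\bullet$ resolves $(\mathcal{S}/I(F))^{\GL(V)}$. The dg module $L_{p,b}(\mathcal{F})$ is an equivariant direct summand of a finite sum of copies of $\mathcal{F}^{\otimes b}\otimes(V^*)^{\otimes b}$. By Proposition \ref{prop:lascoux} and Lemma \ref{lem:stable}, the modules $C_p$ have the required form.

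It remains to identify $(\mathcal{S}/I(F))^{\GL(V)}$. Setting $y_{\alpha\beta}=0$ unless $\alpha,\beta\leq n$ defines a dg algebra homomorphism $\mathcal{S}\to\mathcal{S}_n$. It restricts to a homomorphism $\mathcal{S}^{\GL(V)}\to\mathcal{R}$ of dg $P$-algebras. On the parts with $j\leq r$ letters this is the surjection
\[
(Y^{\otimes j}\otimes k[\mathfrak{S}_j])_{\mathfrak{S}_j}\to\big(Y^{\otimes j}\otimes\End_{\GL_n}((k^n)^{\otimes j})\big)_{\mathfrak{S}_j}.
\]
Its kernel comes from the blocks of $k[\mathfrak{S}_j]$ indexed by partitions $\lambda$ with more than $n$ rows. The block of $\lambda$ corresponds to the $\lambda$-isotypic part of $(V^*)^{\otimes j}$, and hence to the invariants of the summand $\mathbf{S}_\lambda F\otimes\mathbf{S}_\lambda V^*$ of $\mathcal{S}$. The kernel is therefore $I(F)^{\GL(V)}$ in weights at most $r$, as required.
\end{proof}

\subsection{The upper bound}

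\begin{Thm}
\label{thm:main}
For all $m\geq1$ and $i\geq0$ we have
\[
t_i(n,m)\leq\max_{0\leq p\leq i}\Big(2N(i-p)+\big(p+n\lfloor\sqrt{p}\rfloor\big)(N-1)\Big).
\]
\end{Thm}

\begin{proof}
Let $\ell$ exceed the right-hand side and choose $r\geq\max(\ell,n)$. Apply $K(E;-)$ to the sequence of Proposition \ref{prop:resolution} and take the part of weight $\ell$. We obtain a finite exact sequence of complexes
\[
\cdots\to K(E;C_1)_\ell\to K(E;C_0)_\ell\to K(E;\mathcal{R})_\ell\to0.
\]
By Proposition \ref{prop:homology} and the choice of $\ell$ we have $H_{i-p}K(E;C_p)_\ell=0$ for $0\leq p\leq i$. For $p>i$ this group vanishes because its degree is negative. It follows that $H_iK(E;\mathcal{R})_\ell=0$. Proposition \ref{prop:split} gives $H_iK(E;R)_\ell=0$, and Lemma \ref{lem:koszul} gives $\Tor^Q_i(R,k)_\ell=0$.
\end{proof}

\begin{Cor}
\label{cor:main}
We have $t_1(n)\leq(n+1)(N-1)\leq(n+1)(n^2-1)$. For every $i\geq1$ we have
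\[
t_i(n)\leq\big(2i+s(n-s)\big)N,\qquad s=\min\big(\lfloor\sqrt{i}\rfloor,\lfloor n/2\rfloor\big).
\]
\end{Cor}

\begin{proof}
For $i=1$ the two terms in Theorem \ref{thm:main} are $2N$ and $(n+1)(N-1)$. The first is at most the second, since $n\geq2$ and $N\geq3$. In general put $s'=\lfloor\sqrt{p}\rfloor$. The term indexed by $p$ is
\[
2Ni-p(N+1)+ns'(N-1)\leq2Ni+s'(n-s')(N-1),
\]
and $s'(n-s')\leq s(n-s)$ whenever $0\leq s'\leq\sqrt{i}$.
\end{proof}

\begin{Ex}
Let $n=2$, so that $N=3$ and the bound reads $t_1(2)\leq6$. For $m=3$ the ring $R$ has dimension nine. It is minimally generated by the three traces, the six entries of the Gram matrix of the traceless parts of $x_1,x_2,x_3$, and $\tr(x_1[x_2,x_3])$. The square of the last generator is a non-zero multiple of the Gram determinant. This is the defining relation, and it has weight six. Hence $t_1(2)=6$, in agreement with \cite{drensky2003}.
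\end{Ex}

\section{The growth rate of the syzygies}

\subsection{A lower bound}

\begin{Prop}
\label{prop:lower}
For each $i\geq1$ we have $t_i(n,m)\geq iN$ for all sufficiently large $m$.
\end{Prop}

\begin{proof}
The kernel of $Q\to R$ is a prime ideal of height $h=\dim E_0-\dim R$. Localizing the minimal resolution of $R$ at this prime gives a free resolution of the residue field of a regular local ring of dimension $h$. Hence $\dim\Tor_i^Q(R,k)\geq\binom{h}{i}$.

By Proposition \ref{prop:classical}(3) the traces $\tr(x_{j_1}\cdots x_{j_N})$ with $j_1<\dots<j_N$ are non-zero in $R_+/R_+^2$. They have distinct multidegrees, so $h\geq\binom{m}{N}-mn^2$. As $N\geq3$, the dimension of $\Tor_i^Q(R,k)$ is at least a positive multiple of $m^{iN}$ for large $m$.

On the other hand, $\Tor^Q_i(R,k)_\ell$ is a subquotient of $(R\otimes\bigwedge^iE)_\ell$. This space is a quotient of a sum of copies of $W^{\otimes\ell}$, and the number of copies can be chosen independently of $m$. The weights $\ell<iN$ therefore contribute dimension $O(m^{iN-1})$ in total. For large $m$ some weight $\ell\geq iN$ must occur.
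\end{proof}

\subsection{The limiting slope}

For fixed $n$ and large $i$, the lower bound is the correct one to first order.

\begin{Thm}
\label{thm:slope}
For fixed $n$ we have $t_i(n)=iN+O(\sqrt{i})$ as $i\to\infty$.
\end{Thm}

\begin{proof}
By Proposition \ref{prop:lower} we need only an upper bound. In each weight $E=E(W)$ and $R=R(W)$ are polynomial functors of $W$, and hence so is
\[
\mathcal{H}_j(W)=H_jK(E(W);R(W)).
\]
By Lemma \ref{lem:koszul} it suffices to bound the weights of $\mathcal{H}_i(W)$. Put $\rho=n^2$. The space $\bigoplus_j\mathcal{H}_j(k^\rho)$ is finite dimensional, by the same lemma and Hilbert's syzygy theorem. Let $\kappa$ be its largest weight, which depends only on $n$. If $m\leq\rho$, then $\wt\mathcal{H}_i(W)\leq\kappa$. We may therefore assume that $m>\rho$.

Let $X$ be the Grassmannian of $\rho$-dimensional quotients of $W$, with tautological sequence $0\to\mathcal{U}\to W\otimes\mathcal{O}_X\to\mathcal{Q}\to0$. We use Bott's theorem \cite[\S4.1]{weyman} in the following form. For partitions $\lambda$ and $\mu$ with at most $\rho$ and $m-\rho$ rows, the bundle $\mathbf{S}_\lambda\mathcal{Q}\otimes\mathbf{S}_\mu\mathcal{U}$ can have cohomology only in the degree
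\[
q=\#\{(c,e)\mid1\leq c\leq\rho,\ 1\leq e\leq m-\rho,\ \lambda_c-c<\mu_e-\rho-e\}.
\]
Moreover $H^0(X,\mathbf{S}_\lambda\mathcal{Q})=\mathbf{S}_\lambda W$. Every pair $(c,e)$ counted here has $\mu_e>e$, and so $e^2\leq|\mu|$. Thus
\begin{equation}
\label{eq:bott}
q\leq\rho\sqrt{|\mu|}.
\end{equation}

By the Cauchy decomposition of $S$, only Schur functors with at most $\rho$ rows occur in $R(W)$. Hence $R(\mathcal{Q})$ has global sections $R(W)$ and no higher cohomology. It follows that $\mathcal{H}_i(W)$ is the hypercohomology in degree $-i$ of the Koszul complex
\[
R(\mathcal{Q})\otimes\textstyle\bigwedge^\bullet E(W)
\]
on $X$. The bundle $\xi=\ker(E(W)\otimes\mathcal{O}_X\to E(\mathcal{Q}))$ maps to zero in $R(\mathcal{Q})$. The powers of the ideal generated by $\xi$ therefore filter this complex by subcomplexes. The quotients are $\bigwedge^a\xi\otimes K(E(\mathcal{Q});R(\mathcal{Q}))$, with $\bigwedge^a\xi$ in degree $a$.

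Suppose that $\mathcal{H}_i(W)_\ell\neq0$. Then there are $a,j,q\geq0$ with $a+j-q=i$ and
\[
H^q\big(X,(\textstyle\bigwedge^a\xi\otimes\mathcal{H}_j(\mathcal{Q}))_\ell\big)\neq0.
\]
Since $\xi$ has weights at most $N$, we have $\ell\leq aN+\kappa\leq(i+q)N+\kappa$. The homogeneous bundle in the last display is a subquotient of a sum of copies of $W^{\otimes\ell}\otimes\mathcal{O}_X$. Its composition factors are thus of the form $\mathbf{S}_\lambda\mathcal{Q}\otimes\mathbf{S}_\mu\mathcal{U}$ with $|\lambda|+|\mu|=\ell$. By \eqref{eq:bott} we have $q\leq\rho\sqrt{\ell}$. Hence $\ell\leq iN+\kappa+\rho N\sqrt{\ell}$, and so
\[
\sqrt{\ell}\leq\sqrt{iN+\kappa}+\rho N.
\]
This bound is independent of $m$, and the theorem follows.
\end{proof}

\begin{Rem}
Kuzmin's conjecture that $N=n(n+1)/2$ is thus equivalent to the statement that $t_i(n)/i$ converges to $n(n+1)/2$. Our arguments take $N$ as an input and give no new estimate for it.
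\end{Rem}

\section{Applications to character schemes}
\label{sec:applications}

\subsection{A finite second fundamental theorem}

Put $\delta=(n+1)(N-1)$.

\begin{Thm}
\label{thm:presentation}
For every $m$, the algebra $R$ is presented by the generators $[w]$, where $w$ runs over the non-empty words of length at most $\delta$ up to rotation, and the relations $\Phi(w_1,\dots,w_{n+1})=0$, where $w_1,\dots,w_{n+1}$ are non-empty words of total length at most $\delta$. The same holds with $\delta$ replaced by any larger integer.
\end{Thm}

\begin{proof}
Let $\delta'\geq\delta$ and let $E'\subset A_\natural$ be the part of weight at most $\delta'$. Since $\delta'\geq N$, the map $\Sym(E')\to R$ is surjective. Let $J$ be its kernel. Lemma \ref{lem:koszul} gives
\[
J/E'J\simeq H_1K(E';R)\simeq\Tor_1^Q(R,k)\oplus E'',
\]
with $E''\subset E'$. By Corollary \ref{cor:main}, the ideal $J$ is therefore generated in weights at most $\delta'$. In these weights $\Sym(E')$ coincides with $\Sym(A_\natural)$. By Proposition \ref{prop:classical}(1), every element of $J$ of such a weight lies in the ideal generated by the stated relations.
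\end{proof}

In particular, one may always truncate in weight $(n+1)(n^2-1)$, without knowing the value of $N$.

\subsection{Finitely presented algebras and groups}

Let $\Lambda=A/(f_1,\dots,f_e)$, where each $f_j$ is a linear combination of words of length at most $L$. The scheme of $n$-dimensional representations of $\Lambda$ has coordinate ring $S/\mathfrak{a}$, where $\mathfrak{a}$ is generated by the entries of the matrices $f_j$. The character scheme of $\Lambda$ is the spectrum of $(S/\mathfrak{a})^{\GL_n}$. It need not be reduced. We extend $[\,\cdot\,]$ linearly to $A$ by setting $[1]=n$.

\begin{Cor}
\label{cor:character}
The coordinate ring of the character scheme of $\Lambda$ is presented by the generators $[w]$ and the relations \eqref{eq:frobenius} of weight at most $\max(\delta,L+N-1)$, together with the relations $[f_jw]=0$ for $1\leq j\leq e$ and all words $w$ of length less than $N$, including the empty word.
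\end{Cor}

\begin{proof}
The ideal $\mathfrak{a}$ is the image of the equivariant map
\[
M_n(S)^{\oplus e}\to S,\qquad(z_1,\dots,z_e)\mapsto\sum_j\tr(f_jz_j).
\]
Taking invariants gives $(S/\mathfrak{a})^{\GL_n}=R/\sum_j\tr(f_jT)$. By Proposition \ref{prop:classical}(2), the ideal $\sum_j\tr(f_jT)$ is generated by the elements $\tr(f_jw)$ with $w$ of length less than $N$. Now apply Theorem \ref{thm:presentation}.
\end{proof}

The corollary applies to the group algebra of a finitely presented group, with one letter for each generator and one for its inverse. The $\GL_n$-character scheme of a fixed group is therefore defined, as a scheme, by trace equations of weight $O(n^3)$.

\end{document}
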